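\documentclass[a4paper,10pt,leqno]{amsart}
\usepackage{amssymb,mathtools,hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\En}{\mathbb{I}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\ip}[2]{\left\langle #1,#2\right\rangle}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\supp}{supp}

\title[A H\"ormander theorem for conservation laws]
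{A H\"ormander theorem for stochastically forced conservation laws
on Riemannian manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the regularity and the long-time behavior of scalar conservation
laws with It\^o noise on a compact manifold. If the Lie brackets of weight
at most $N$ of the kinetic transport field and the velocity derivative span
the tangent space, then kinetic solutions gain $1/N$ derivatives in $L^1$.
The classical non-degeneracy condition may fail at every point. For
analytic fluxes, the bracket condition at a single point is necessary and
sufficient for compactness of the entropy semigroup. For Lipschitz fluxes
satisfying a uniform bracket condition, we prove that finitely many
suitably placed Brownian forces produce a unique invariant measure for each
value of the mass, and that solutions of equal mass synchronize almost
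surely. This holds on every closed oriented manifold, and in particular on
the sphere, where the unforced equation can have infinitely many steady
states of each mass.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

Shock waves make a conservation law irreversible, and two main themes of the
theory grow out of this fact. A sufficiently nonlinear flux destroys
oscillations, so that rough data become more regular at positive times.
When a random force keeps supplying energy, the dissipation in shocks may
balance the supply and produce a statistical equilibrium. Both phenomena
are best understood on flat domains. Geophysical models lead instead to
curved domains such as the sphere, where the flux necessarily depends on
the position. Well-posedness on compact manifolds is due to Ben-Artzi and
LeFloch \cite{BL} for the deterministic equation, and to Galimberti and
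Karlsen \cite{GK} for the stochastic one (see also \cite{KMN}, and
\cite{DV10} for the torus).

The regularizing effect in several dimensions was found by Lions, Perthame,
and Tadmor \cite{LPT} and sharpened by Tadmor and Tao \cite{TT}. Stochastic
versions on the torus appear in \cite{DV15,GH}. For $x$-dependent fluxes we
mention the averaging lemmas of G\'erard \cite{Ge}, the compactness theorem
of Panov \cite{Pa}, and the recent quantitative estimates of Erceg,
Karlsen, and Mitrovi\'c \cite{EKM} and of Alphonse, Guelmame, and Vovelle
\cite{AGV}. Some of these works allow rough coefficients. All of them ask
for non-degeneracy \emph{at frozen $x$}: the characteristic velocity, as a
function of the state, must not remain in an affine hyperplane. In
dimension $n\ge2$ this excludes every quadratic flux. Hypoelliptic transfer
of regularity for transport operators of Kolmogorov type was studied by
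Bouchut \cite{Bo}, Alphonse \cite{Al}, and Zhu \cite{Zh}. The last of these
papers uses commutators and fundamental solutions and treats a Burgers
equation with transport. It is the closest in spirit to our regularity
theorem.

The ergodic theory begins with the work of E, Khanin, Mazel, and Sinai
\cite{EKMS} on the Burgers equation. Debussche and Vovelle \cite{DV15}
treated non-degenerate fluxes on tori of any dimension; see also the survey
\cite{CP}, and \cite{PS} for viscous equations with degenerate noise. The
uniqueness proof in \cite{DV15} waits for a long period of weak noise,
during which solutions approach their mean value. On a general manifold
this strategy meets two obstacles. One is compactness of the orbits of the
unforced equation, which was left open in \cite{DV09}. The other is that
convergence to the mean can be false. We will see that on the sphere there
are infinitely many steady states of each mass, even for fluxes that
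regularize. Uniqueness of the invariant measure must then be produced by
the noise.

In this paper we consider the equation of \cite{GK},
\begin{equation}\label{eq:target}
 du+\dive f(x,u)\,dt=\sum_{k}g_k(x,u)\,d\beta_k(t),
 \qquad x\in M,\qquad u(0)=u_0,
\end{equation}
on a closed Riemannian manifold $M$. We show that regularity and ergodicity
are both governed by a bracket condition in the sense of H\"ormander
\cite{Ho} on the two vector fields
\[
 V_0=a(x,\xi)\cdot\nabla_x,\qquad V_1=\partial_\xi,
 \qquad\text{where } a=\partial_\xi f .
\]
Non-degeneracy at frozen $x$ only involves the brackets
$\partial_\xi^ja\cdot\nabla_x$, whereas we use all of them. For example,
let $Y_1,Y_2,Y_3$ generate the rotations of $\mathbb S^2$ about the
coordinate axes. The Burgers flux $f=\xi Y_3+\frac12\xi^2Y_1$ is degenerate
at every point, and yet its solutions gain $1/8$ of a derivative.

Let us describe the two main ideas. The function $\rho=\En_{u>\xi}$ solves
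a linear transport equation whose source is, apart from a martingale, the
$\xi$-derivative of a measure. Since $\partial_\xi\rho$ is itself a
measure, the source keeps this form if we replace $\partial_t+V_0$ by
\[
 \partial_t+V_0-\tfrac12\partial_\xi^2 ,
\]
and this operator is hypoelliptic. By Duhamel's formula on a time interval
of length $\tau$, the function $\rho$ differs by $O(\tau^{1/2})$ from a
function with Lipschitz constant $O(\tau^{-N/2})$. As $\rho$ takes only the
values $0$ and $1$, this gives the exponent $1/N$. Artificial terms are
also added to the kinetic equation in \cite{BD,DV15}, where they do not act
on $\xi$. The regularity of $\rho$ in $\xi$ was exploited in \cite{JP}.

For uniqueness of the invariant measure we regard the noise as a control.
Among all pairs of states that can be reached from a given pair, we select
those of least energy, in the spirit of Jurdjevic and Quinn \cite{JQ}.
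Rapidly oscillating controls, a standard device in control theory
(cf.~\cite{AS}), replace $f$ by averages of its translates. A minimizing
pair cannot dissipate energy under any geometry-compatible flux obtained in
this way, so its level sets are transported by a large group of
diffeomorphisms. Together with a first-order optimality condition and the
bracket condition, this forces the pair to be constant.

The results are stated in Section \ref{sec:main}. They are proved in
Sections \ref{sec:reg} (regularity), \ref{sec:uniq} (uniqueness), and
\ref{sec:exist} (existence). Section \ref{sec:sphere} contains the
examples.

\section{Background and hypotheses}\label{sec:background}

\subsection{Geometric framework}
Throughout, $(M,h)$ is a smooth, compact, connected, oriented Riemannian
manifold without boundary, of dimension $n$. The volume measure $dV$ is
normalized to have mass one. We write $d(x,y)$ for the distance, a dot for
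the inner product, and $\norm{\cdot}_p$ for $L^p$ norms. The flux
$f(x,\xi)\in T_xM$ is smooth, and both $f$ and $a=\partial_\xi f$ grow at
most polynomially in $\xi$. As in \cite{BL,GK}, the flux is
\emph{geometry-compatible}:
\begin{equation}\label{eq:gc}
 \dive_x f(x,\xi)=0,
\end{equation}
where $\dive_x$ is the divergence at frozen $\xi$.

A \emph{bracket} $V_\alpha$ is an iterated commutator of two or more
factors, each equal to $V_0$ or $V_1$. Its \emph{weight} $|\alpha|$ is
obtained by counting $2$ for each $V_0$ and $1$ for each $V_1$. Thus
$\partial_\xi^ja\cdot\nabla_x$ has weight $j+2$. Every bracket is a
divergence-free vector field on $M$, depending on $\xi$. We introduce the
open sets
\[
 \cH_N=\bigl\{(x,\xi):\ \text{the } V_\alpha(x,\xi),\ |\alpha|\le N,
 \text{ span } T_xM\bigr\},\qquad \cH=\bigcup_N\cH_N .
\]

For the results on invariant measures, and only for these, we assume that
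\begin{equation}\label{eq:B}
 \text{$a$ and all its derivatives are bounded, and }\ \cH=M\times\R .
\end{equation}
For existence we also need the bracket condition to be uniform: there are
$N$ and $c_0>0$ such that
\begin{equation}\label{eq:U}
 \sum_{|\alpha|\le N}\bigl(V_\alpha(x,\xi)\cdot w\bigr)^2\ge c_0|w|^2,
 \qquad (x,\xi)\in M\times\R,\quad w\in T_xM .
\end{equation}
If $a$ is periodic in $\xi$, then \eqref{eq:B} and \eqref{eq:U} both reduce
to $\cH=M\times\R$. Such fluxes exist on every $M$. One may take
$a=\sum_l\sin(l\xi)X_l$, where $X_1,X_2,\dots$ are finitely many
divergence-free fields spanning $TM$.

\subsection{Stochastic framework}
The $\beta_k$ are independent Brownian motions on a filtered probability
space satisfying the usual conditions. As in \cite{GK}, we assume
\begin{equation}\label{eq:G}
\begin{gathered}
 G^2(x,\xi):=\sum_k g_k^2(x,\xi)\le C(1+\xi^2),\\
 \sum_k|g_k(x,\xi)-g_k(y,\xi')|^2\le C\bigl(d(x,y)^2+|\xi-\xi'|^2\bigr).
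\end{gathered}
\end{equation}

For invariant measures we take the noise to be additive and
mass-preserving, as in \cite{EKMS,DV15}:
\begin{equation}\label{eq:add}
 k\in\{1,\dots,K\},\qquad g_k=g_k(x)\in C^\infty(M),\qquad
 \int_Mg_k\,dV=0 .
\end{equation}
Let $\cG$ be the linear span of the $g_k$, with any norm $|\cdot|$, and put
$Z(t)=\sum_k\beta_k(t)g_k$.

\begin{definition}[separating noise]\label{def:sep}
The noise is \emph{separating} if there is a map
$e=(e_1,\dots,e_L):M\to\R^L\setminus\{0\}$ with components in $\cG$ such
that
\begin{enumerate}
\item $x\mapsto\R e(x)$ is an embedding of $M$ in the projective space
$\R P^{L-1}$;
\item either $|e|$ is constant, or $a$ is periodic in $\xi$.
\end{enumerate}
\end{definition}

\begin{remark}\label{rem:sep}
On $\mathbb S^2$, the eight spherical harmonics of degrees one and two
satisfy (1) with $|e|$ constant. On an arbitrary $M$, start from an
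embedding $j:M\to\R^D$ and let $e$ consist of the real and imaginary parts
of $\exp(i\phi)(1,j)/|(1,j)|$. By the smooth Hobby--Rice theorem \cite{LL},
the phase $\phi$ can be chosen, as a function of a Morse function on $M$,
so that all the means vanish. For periodic $a$, Whitney's projection
argument then shows that an open dense set of families $(g_1,\dots,g_K)$ is
separating once $K\ge2n+2$.
\end{remark}

\section{Kinetic solutions and main results}\label{sec:main}

We recall what we need from \cite[Theorem 3.2]{GK}. For bounded
$\mathcal F_0$-measurable $u_0$, equation \eqref{eq:target} has a unique
kinetic solution $u$. For all $p,T<\infty$ its paths are continuous in
$L^p(M)$ and $\EE\sup_{t\le T}\norm{u(t)}_p^p<\infty$. Two solutions
satisfy $\EE\norm{u(t)-v(t)}_1\le\EE\norm{u_0-v_0}_1$. Put
\[
 \rho=\rho_u=\En_{u>\xi},\qquad \chi_u=\rho_u-\En_{0>\xi},\qquad
 \nu=-\partial_\xi\rho=\delta_{u(t,x)}(d\xi)\,dV(x).
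\]
There is a random measure $m\ge0$, of finite expected mass on each
$[0,T]\times M\times\R$, such that in the weak sense
\begin{equation}\label{eq:kinetic}
 d\rho+V_0\rho\,dt=\partial_\xi q+\sum_kg_k\nu\,d\beta_k,
 \qquad q:=m-\tfrac12G^2\nu\,dt .
\end{equation}
Let $\eta\in C^2(\R)$ be convex, with $\eta(0)=\eta'(0)=0$. Testing the
equation for $\chi_u$ with $\eta'$ gives
\begin{equation}\label{eq:entropy}
 \EE\int_{[0,T]\times M\times\R}\eta''\,dm\le\EE\int_M\eta(u_0)\,dV
 +\frac12\,\EE\int_0^T\!\!\int_MG^2(x,u)\eta''(u)\,dV dt ,
\end{equation}
first for compactly supported $\eta''$ and then by monotone convergence.
We write $S_t$ for the entropy semigroup of the equation without noise
\cite{BL}. It is an $L^1$ contraction and does not increase any $L^p$ norm.

For $v\in L^1(M)$ and compact $Q\subset M\times\R$, define the modulus of
continuity
\[
 \omega_\delta(v;Q)=\delta^{-n}\int_Q\int_{d(x,y)<\delta}
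 |\rho_v(x,\xi)-\rho_v(y,\xi)|\,dV(y)\,dV(x)\,d\xi .
\]
If $Q=M\times[-R,R]$, the integral in $\xi$ equals $|T_Rv(x)-T_Rv(y)|$,
where $T_R$ is the truncation at $\pm R$.

\begin{theorem}[regularity]\label{thm:reg}
Suppose \eqref{eq:gc} and \eqref{eq:G} hold, and let $Q\subset\cH_N$ be
compact. There is a constant $C$ such that every kinetic solution satisfies
\begin{equation}\label{eq:reg}
 \EE\int_0^T\omega_\delta(u(t);Q)\,dt\le
 C\,\delta^{1/N}\bigl(1+T+\EE\norm{u_0}_1\bigr),
 \qquad T>0,\quad 0<\delta\le1 .
\end{equation}
In particular, if $M\times[-R,R]\subset\cH_N$, then
$T_Ru\in L^1(\Omega\times(0,T);W^{s,1}(M))$ for every $s<1/N$.
\end{theorem}

If $M$ is a flat torus, $a=a(\xi)$, and $a',\dots,a^{(l)}$ span $\R^n$,
then $1/N=1/(l+2)$. This is the deterministic exponent of \cite{TT}, now
reached at the endpoint and in the presence of noise. For the Burgers
equation it is $1/3$, which is optimal among solutions whose entropy
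production is a signed measure \cite{DW}. Our proof applies to that class.
We do not claim optimality for entropy solutions.

As in H\"ormander's theorem, the bracket condition is nearly necessary. We
call the entropy semigroup \emph{compact} if, for every $t>0$, $S_t$ maps
bounded subsets of $L^\infty(M)$ to relatively compact subsets of $L^1(M)$.

\begin{theorem}[compactness criterion]\label{thm:compact}
Suppose \eqref{eq:gc} holds.
\begin{enumerate}
\item If $\{\xi:(x,\xi)\in\cH\}$ is dense in $\R$ for almost every $x$,
then the entropy semigroup is compact.
\item If the entropy semigroup is compact, then $\cH$ is dense in
$M\times\R$.
\item If $M$ and $f$ are real analytic, then the entropy semigroup is
compact if and only if $\cH\ne\emptyset$.
\end{enumerate}
\end{theorem}

Under the hypothesis of (1), every orbit $\{S_tu_0\}_{t\ge0}$ is relatively
compact. This is the property that had to be assumed in \cite{DV09}.

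Under \eqref{eq:B} and \eqref{eq:add}, equation \eqref{eq:target} defines a
Feller process on each of the spaces
$L^1_c=\{v\in L^1(M):\int_Mv\,dV=c\}$; see Section \ref{sec:control}.

\begin{theorem}[ergodicity]\label{thm:erg}
Suppose \eqref{eq:gc}, \eqref{eq:B}, and \eqref{eq:add} hold, and let
$c\in\R$.
\begin{enumerate}
\item If the noise is separating, there is at most one invariant
probability measure on $L^1_c$.
\item If \eqref{eq:U} holds, there is an invariant probability measure
$\mu_c$ on $L^1_c$ with $\int\norm{v}_2^2\,\mu_c(dv)\le C(1+c^2)$.
\item If both conditions hold, then any two solutions with data
$u_0,v_0\in L^1_c$, driven by the same noise, satisfy
\[
 \lim_{t\to\infty}\norm{u(t)-v(t)}_1=0\qquad\text{almost surely},
\]
and the law of $u(t)$ converges weakly to $\mu_c$.
\end{enumerate}
\end{theorem}

The examples of Section \ref{sec:sphere} show that the additional
hypotheses in (1) and (2) cannot simply be dropped. We obtain no rate of
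convergence in (3).

\section{Regularity and compactness results}\label{sec:reg}

\subsection{Localized equations}\label{sec:loc}
We rely on the derivative estimates of Kusuoka and Stroock \cite{KS}, in
the $L^p$ form given by Kusuoka \cite[Section 1]{Ku} under the weaker
condition (UFG).

\begin{lemma}[Kusuoka--Stroock estimates]\label{lem:KS}
Let $W_0,\dots,W_l$ be vector fields on $\R^D$ that are bounded together
with all their derivatives, and let $P_t$ be the diffusion semigroup
generated by $W_0+\frac12\sum_{i\ge1}W_i^2$. Give $W_0$ weight $2$ and the
other fields weight $1$. Let $W_\alpha$ range over $W_1,\dots,W_l$ and the
iterated commutators of $W_0,\dots,W_l$. Suppose that the $W_\alpha$ of
weight $|\alpha|\le N$ span $\R^D$ uniformly, in the sense of \eqref{eq:U}.
Then, for $0\le j\le k$, $1\le p\le\infty$, $0<t\le1$, and
$\varphi\in C_c^\infty(\R^D)$,
\[
 \norm{W_{\alpha_1}\cdots W_{\alpha_j}P_tW_{\alpha_{j+1}}\cdots
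 W_{\alpha_k}\varphi}_p\le
 C\,t^{-(|\alpha_1|+\dots+|\alpha_k|)/2}\norm{\varphi}_p .
\]
\end{lemma}

We use charts $U\subset M$ in which $dV$ is Lebesgue measure. They are
obtained by replacing $x^1$ with a primitive of the density. Let
$O\subset(U\times\R)\cap\cH_N$ be open and $F\subset O$ compact. Choose
$\vartheta_1,\vartheta_2\in C_c^\infty(O)$ with $\vartheta_1=1$ near $F$
and $\vartheta_2=1$ near $\supp\vartheta_1$. The fields
\[
 W_0=\vartheta_2V_0,\qquad W_1=\partial_\xi,\qquad
 W_{1+i}=(1-\vartheta_1)\partial_{x^i}\quad(1\le i\le n)
\]
satisfy the hypothesis of Lemma \ref{lem:KS} on $\R^{n+1}$, and near $F$
the generator is $V_0+\frac12\partial_\xi^2$. Under \eqref{eq:B} and
\eqref{eq:U}, the same construction works for $F=F'\times\R$ with
$F'\subset U$ compact, the cutoffs being functions of $x$ alone.

Each coordinate derivative can be written as
$\partial_i\varphi=\sum_\alpha c_\alpha W_\alpha\varphi
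=\sum_\alpha\bigl(W_\alpha(c_\alpha\varphi)-(W_\alpha c_\alpha)\varphi\bigr)$,
with $|\alpha|\le N$ and $c_\alpha\in C_b^\infty$. Lemma \ref{lem:KS}
therefore gives, for $0<t\le1$,
\begin{gather}
 \norm{P_t\varphi}_p+t^{1/2}\norm{\partial_\xi P_t\varphi}_p
 \le C\norm{\varphi}_p,\label{eq:K1}\\
 \norm{P_t\varphi}_{W^{j,p}}\le C_j\,t^{-jN/2}\norm{\varphi}_p,
 \label{eq:K2}\\
 \norm{\nabla P_t^*v}_\infty\le C_*\,t^{-N/2}\norm{v}_\infty .\label{eq:K3}
\end{gather}
Here $P_t^*$ is the adjoint for Lebesgue measure, and \eqref{eq:K3} is dual
to the $L^1$ bound on $P_t\partial_i\varphi$.

\subsection{A decomposition lemma}
For a measure $\sigma=\sigma_x(d\xi)\,dV(x)$, set
$\norm{\sigma}_*^2=\int_M(|\sigma_x|(\R))^2\,dV$. Since
$\sup_\xi\psi^2\le2\int|\psi\,\partial_\xi\psi|\,d\xi$, we have
\begin{equation}\label{eq:trace}
 \ip{\sigma}{\psi}^2\le
 2\norm{\sigma}_*^2\norm{\psi}_2\norm{\partial_\xi\psi}_2 .
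\end{equation}

\begin{definition}[admissible process]\label{def:adm}
Let $v$ be a bounded adapted process on $[0,T]$ with continuous paths in
$L^1(M\times\R)$. It is \emph{admissible} if $\lambda=\partial_\xi v$ is a
measure at each time, and if there are random signed measures
$\gamma_0,\gamma_1$ on $[0,T]\times M\times\R$ and predictable
measure-valued processes $\sigma_k$ such that
\begin{equation}\label{eq:adm}
\begin{split}
 \ip{v}{\psi}\Big|_{t_0}^{t}={}&\int_{t_0}^t
 \ip{v}{(\partial_s+V_0)\psi}ds
 +\int_{(t_0,t]\times M\times\R}
 \bigl(\psi\,d\gamma_0-\partial_\xi\psi\,d\gamma_1\bigr)\\
 &+\sum_k\int_{t_0}^t\ip{\sigma_k}{\psi}d\beta_k
\end{split}
\end{equation}
for $t_0<t$ and all smooth deterministic $\psi(s,x,\xi)$. All these objects
are required to be supported in a fixed compact subset of $M\times\R$, and
the following quantities to be finite, $\norm{\cdot}$ being the total
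variation:
\[
 \cA=\EE\Bigl(\norm{\gamma_0}+\norm{\gamma_1}
 +\int_0^T\norm{\lambda}\,dt\Bigr),\qquad
 \cB=\EE\int_0^T\sum_k\norm{\sigma_k}_*^2\,dt .
\]
\end{definition}

We denote by $\ell(ds)$ the time marginal of
$|\gamma_0|+|\gamma_1|+|\lambda|\,ds$, so that $\EE\,\ell([0,T])=\cA$.

\begin{lemma}\label{lem:dec}
Let $F$ and $P_t$ be as in Section \ref{sec:loc}, and let $v$ be
admissible, with all supports in $F$. For $0<\tau\le\min(1,T)$ and almost
every $t\in[\tau,T]$,
\[
 v(t)=P_\tau^*v(t-\tau)+A_\tau(t)+B_\tau(t),
\]
where, with $C$ depending only on the constants in \eqref{eq:K1},
\[
 \EE\int_\tau^T\norm{A_\tau}_1dt\le C\tau^{1/2}\cA,\qquad
 \EE\int_\tau^T\norm{B_\tau}_2^2\,dt\le C\tau^{1/2}\cB .
\]
\end{lemma}

\begin{proof}
For $\varphi\in C_c^\infty(\R^{n+1})$, use $\psi(s)=P_{t-s}\varphi$ in
\eqref{eq:adm}, with $t_0=t-\tau$. Near $F$ we have
$(\partial_s+V_0)\psi=-\frac12\partial_\xi^2\psi$, so the first integrand
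on the right equals $\frac12\ip{\lambda}{\partial_\xi\psi}$.

By \eqref{eq:trace} and \eqref{eq:K1} with $p=2$, the functional
$\varphi\mapsto\ip{\sigma_k(s)}{P_{t-s}\varphi}$ is represented by a
function $P_{t-s}^*\sigma_k(s)$ whose squared $L^2$ norm is at most
$C(t-s)^{-1/2}\norm{\sigma_k(s)}_*^2$. Define the $L^2$-valued integral
\[
 B_\tau(t)=\sum_k\int_{t-\tau}^tP_{t-s}^*\sigma_k(s)\,d\beta_k(s).
\]
The It\^o isometry and Fubini's theorem give the bound on $B_\tau$.

Let $A_\tau(t)=v(t)-P^*_\tau v(t-\tau)-B_\tau(t)$. By \eqref{eq:adm} and
\eqref{eq:K1} with $p=\infty$,
\[
 |\ip{A_\tau(t)}{\varphi}|\le
 C\norm{\varphi}_\infty\int_{(t-\tau,t]}(t-s)^{-1/2}\,\ell(ds),
\]
almost surely for all $\varphi$ in a countable dense set. This bounds
$\norm{A_\tau(t)}_1$. Integrate in $t$ and take the expectation.
\end{proof}

\subsection{Proof of Theorem \ref{thm:reg}}
By a finite covering we may assume that $Q$ lies in a set $O$ as above. We
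may also assume that $\delta$ is small, since $\omega_\delta\le C$. Take
$\kappa\in C_c^\infty(O)$ with $0\le\kappa\le1$ and $\kappa=1$ near $Q$,
and let $F=\supp\kappa$. By \eqref{eq:kinetic}, $v=\kappa\rho$ is
admissible, with
\[
 \lambda=\rho\,\partial_\xi\kappa-\kappa\nu,\qquad
 \gamma_0=\rho\,V_0\kappa-q\,\partial_\xi\kappa,\qquad
 \gamma_1=\kappa q,\qquad \sigma_k=\kappa g_k\nu .
\]
Apply \eqref{eq:entropy} with $\eta''$ compactly supported and at least $1$
on $F$. Since $G$ is locally bounded, we obtain
$\cA+\cB\le C(T+\EE\norm{u_0}_1)$.

Let $z\in\R^n$ be small and put $\tau=(2C_*|z|)^{2/N}$. By \eqref{eq:K3},
the values of $P_\tau^*v(t-\tau)$ at $(x,\xi)$ and $(x+z,\xi)$ differ by at
most $1/2$. Suppose that $(x,\xi)\in Q$ and
$\rho(t,x,\xi)\ne\rho(t,x+z,\xi)$. Then the values of $v(t)$ at the two
points differ by $1$. Hence $|A_\tau(t)|$ or $|B_\tau(t)|$ is at least
$1/8$ at one of the two points. By Chebyshev's inequality,
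\[
 \int_Q|\rho(t,x+z,\xi)-\rho(t,x,\xi)|\,dx\,d\xi
 \le16\norm{A_\tau(t)}_1+128\norm{B_\tau(t)}_2^2
\]
for almost every $t\ge\tau$. The times $t<\tau$ contribute at most $C\tau$
to the time integral. Lemma \ref{lem:dec} now yields
\[
 \EE\int_0^T\!\!\int_Q|\rho(t,x+z,\xi)-\rho(t,x,\xi)|\,dx\,d\xi\,dt
 \le C|z|^{1/N}\bigl(1+T+\EE\norm{u_0}_1\bigr).
\]
Averaging over $|z|\le C\delta$ gives \eqref{eq:reg}. The last assertion
follows because the $W^{s,1}$ norm of $T_Rv$ is at most
$CR+C\sum_{j\ge0}2^{js}\omega_{2^{-j}}(v;M\times[-R,R])$. \qed

\begin{remark}
This proof is local and makes no essential use of \eqref{eq:gc}. For an
arbitrary smooth flux on an open subset of $\R^n$, the kinetic equation
\cite{Da} contains the extra terms $(\dive_xf)\nu$ and $(\dive_xa)\rho$,
which can be included in $\gamma_0$. Bounded entropy solutions of such
equations therefore gain $1/N$ derivatives locally on $\cH_N$ as well.
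\end{remark}

\subsection{Proof of Theorem \ref{thm:compact}}
(1) Fix $t,R>0$ and compact sets $Q_i\subset\cH_{N_i}$ exhausting $\cH$. By
Theorem \ref{thm:reg} there are $c_i>0$ such that
\begin{equation}\label{eq:N}
 \cN(v)=\sum_{i,j\ge1}c_i\,2^{j/(2N_i)}\,\omega_{2^{-j}}(v;Q_i)
\end{equation}
satisfies $\int_0^t\cN(S_su_0)\,ds\le t$ whenever $\norm{u_0}_\infty\le R$.
For each such $u_0$ there is thus a time $s\le t$ at which $S_su_0$ lies in
$\cC=\{v:\norm{v}_\infty\le R,\ \cN(v)\le1\}$. The map $(s,v)\mapsto S_sv$
is continuous, so it suffices to show that $\cC$ is relatively compact.

For $v\in\cC$, the averages of $\rho_v$ over geodesic balls of radius
$2^{-j}$ converge to $\rho_v$ in $L^1(Q_i)$, uniformly in $v$. For fixed
$j$ these averages are equicontinuous in $x$ and monotone in $\xi$, so they
form a relatively compact subset of $L^1(Q_i)$. Any sequence in $\cC$
therefore has a subsequence along which $\rho_v$ converges to some $\rho$,
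weakly-$\star$ in $L^\infty(M\times\R)$ and strongly in
$L^1_{\rm loc}(\cH)$.

For almost every $x$, the function $\rho(x,\cdot)$ is nonincreasing and
takes values in $\{0,1\}$ almost everywhere on a dense open set. The set on
which it lies in $(0,1)$ is an interval, which must then have length zero.
So $\rho\in\{0,1\}$ almost everywhere, and the convergence is strong on
$M\times[-R,R]$. Integrating in $\xi$ proves (1).

(2) Suppose that a nonempty open set $O$ does not meet $\cH$. On
$\R_t\times O$, the Lie algebra generated by $\partial_t+V_0$ and
$\partial_\xi$ has rank less than $n+2$, and the rank does not depend on
$t$. It is constant near a point $(0,x_0,\xi_0)$ where it is maximal. By
the Frobenius theorem there is a smooth function $w$ with $dw\neq0$,
defined on a product neighborhood of this point and annihilated by both
fields. Thus $w=w(t,x)$,
\[
 \partial_tw+a(x,\xi)\cdot\nabla w=0\quad\text{for }
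 |\xi-\xi_0|\le\varepsilon,
\]
and consequently $\nabla w\ne0$. The functions
$u_j=\xi_0+\varepsilon\sin(jw)$ are local classical solutions. Extend
$u_j(0)$ to $M$ by the constant $\xi_0$. By finite speed of propagation,
$S_tu_j(0)=u_j(t)$ on a fixed ball around $x_0$, for a fixed small $t>0$.
This sequence has no strongly convergent subsequence.

(3) If $\cH\neq\emptyset$, the exterior product of some $n$ brackets is
analytic on the connected manifold $M\times\R$ and not identically zero.
Then $\cH$ has full measure and (1) applies. The converse follows from (2).
\qed

\section{Controllability and uniqueness results}\label{sec:uniq}

In this section and the next we assume \eqref{eq:gc}, \eqref{eq:B}, and
\eqref{eq:add}. Entropy semigroups are extended to $L^1(M)$ by continuity.

\subsection{The controlled equation}\label{sec:control}
Formally, $v=u-Z$ solves $\partial_tv+\dive f(x,v+Z)=0$. We replace $Z$ by
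a step function $z$ with values in $\cG$. For $\zeta\in\cG$ put
\[
 S_t^\zeta v=S_t(v+\zeta)-\zeta,
\]
and let $\Sigma_t^z$ be the composition of these maps along the steps of
$z$ up to time $t$. It is a mass-preserving $L^1$ contraction. Uniqueness
rests on the following statement.

\begin{proposition}[simultaneous controllability]\label{prop:control}
Suppose the noise is separating, and let $u_0,v_0\in L^1_c\cap L^2(M)$. For
every $\varepsilon>0$ there are a step function $z$ and a time $t$ such
that
\[
 \norm{\Sigma_t^zu_0-c}_1+\norm{\Sigma_t^zv_0-c}_1<\varepsilon .
\]
\end{proposition}

We need two approximation results, which are proved in the appendix.

\begin{lemma}\label{lem:approx}
\textup{(1)} Let $u_0$ be smooth and $T>0$. Almost surely, for all step
functions $z$ and all $t\le T$,
\[
 \norm{u(t)-Z(t)-\Sigma_t^zu_0}_1\le C\int_0^t|Z(s)-z(s)|\,ds,
\]
where $C$ depends only on $u_0$, $T$, and an upper bound for $|z|$.

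\textup{(2)} Let $\pi$ be a probability measure on $\cG$ with finite
moments of all orders. Suppose that
$f^\pi(x,\xi)=\int f(x,\xi+\zeta(x))\,\pi(d\zeta)$ is geometry-compatible,
and let $S^\pi_t$ be its entropy semigroup. There are step functions $z_j$
such that $\Sigma_t^{z_j}v\to S_t^\pi v$ in $L^1(M)$ for all $v\in L^1(M)$
and $t\ge0$.
\end{lemma}

By (1), $u(t)=Z(t)+\lim\Sigma^z_tu_0$ as $z\to Z$ uniformly on $[0,t]$.
This limit is an $L^1$ contraction for each path of $Z$. It therefore
exists for all $u_0\in L^1(M)$, and it agrees with the kinetic solution
when $u_0$ is bounded. It inherits the flow property from $\Sigma^z$. Hence
\eqref{eq:target} defines a Feller process on $L^1_c$, and the $L^1$
distance between two solutions is almost surely nonincreasing.

\subsection{Averaged fluxes}
Let $e$ be as in Definition \ref{def:sep}. For Schwartz functions $\Psi$ on
$\R^L$ and $\psi$ on $\R$, put
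\[
 f^\Psi(x,\xi)=\int_{\R^L}f\bigl(x,\xi+\theta\cdot e(x)\bigr)
 \Psi(\theta)\,d\theta,\qquad
 f_\psi(x,\xi)=\int_\R f(x,\xi+s)\psi(s)\,ds,
\]
and $a_\psi=\partial_\xi f_\psi=f_{-\psi'}$. Let $\mathcal S_0$ be the
space of real Schwartz functions on $\R$ with
$\widehat\psi\in C_c^\infty(\R\setminus\{0\})$.

\begin{lemma}\label{lem:radon}
\textup{(1)} For real $\varphi\in C^\infty(M)$ and $\psi\in\mathcal S_0$,
there is a real Schwartz function $\Psi$ with $\int\Psi=0$ and
$f^\Psi=\varphi f_\psi$.

\textup{(2)} For every Schwartz function $\Psi\ne0$, there is a Schwartz
function $R>0$ such that $R\ge|\Psi|$ and $f^R$ is geometry-compatible.
\end{lemma}

\begin{proof}
(1) The map $(x,r)\mapsto re(x)$ embeds $M\times(\R\setminus\{0\})$ as a
closed submanifold of $\R^L\setminus\{0\}$. Hence there is
$\widehat\Psi\in C_c^\infty(\R^L\setminus\{0\})$ with
$\widehat\Psi(re(x))=\varphi(x)\widehat\psi(r)$ for all $x$ and $r$. This
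identity says that the image of $\Psi\,d\theta$ under
$\theta\mapsto\theta\cdot e(x)$ is $\varphi(x)\psi(s)\,ds$. The same then
holds for the real part of $\Psi$.

(2) The function $R_0(\theta)=\sup\{|\Psi(\theta')|:|\theta'|\ge|\theta|-1\}$
is radial and rapidly decreasing. Let $J\ge0$ be a radial Schwartz function
whose integral over the unit ball is $1$ and whose Fourier transform is
supported in a ball of small radius $\delta$. Being analytic, $J$ is
positive almost everywhere. Then $R=R_0*J$ is radial, positive, and at
least $|\Psi|$.

If $|e|$ is constant, the image of $R\,d\theta$ under
$\theta\mapsto\theta\cdot e(x)$ does not depend on $x$, and so
$\dive_xf^R=0$. If $a$ is periodic, then
$f=\xi X(x)+\sum_{j\in\mathbb Z}X_j(x)\exp(ijr_0\xi)$ for some $r_0>0$,
with divergence-free coefficients. For $\delta<r_0\min|e|$ we get
$f^R=(\xi X+X_0)\int R$, because $R$ is even.
\end{proof}

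\subsection{Proof of Proposition \ref{prop:control}}
Let $\cK$ be the closure in $L^1_c\times L^1_c$ of the set of all pairs
$(\Sigma_t^zu_0,\Sigma_t^zv_0)$. It is invariant under every $\Sigma^z_t$,
acting on both components. Let $\cK_0$ be the set of minimizers on $\cK$ of
the lower semicontinuous energy $\norm{u}_2^2+\norm{v}_2^2$. We will show
that $\cK_0=\{(c,c)\}$.

We identify a function $u$ with $\chi_u$. This identification is an
isometry of $L^1(M)$ into $L^1(M\times\R)$. By a \emph{field} we mean a
divergence-free vector field $b(x,\xi)$ on $M$ that is bounded with all its
derivatives. We write $U_t^b$, $t\in\R$, for the solution group of
$\partial_t\chi+b\cdot\nabla\chi=0$. It acts isometrically on every
$L^p(M\times\R)$.

\smallskip\noindent
\emph{Step 1: minimizers do not dissipate.}
By Theorem \ref{thm:compact}, truncation, and contraction, $S_1$ maps
bounded subsets of $L^2$ to relatively compact subsets of $L^1$. It also
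maps minimizing sequences to minimizing sequences. Hence $\cK_0$ is
nonempty, and it is closed.

Let $b$ be a field, and let $\widetilde S_t$ be the entropy semigroup of a
geometry-compatible flux with $\xi$-derivative $b$. For $u\in L^2(M)$, the
function $\chi=\chi_{\widetilde S_tu}$ solves
$\partial_t\chi+b\cdot\nabla\chi=\partial_\xi m$ with $m\ge0$ and
\[
 2m\bigl((0,t)\times M\times\R\bigr)\le
 \norm{u}_2^2-\|\widetilde S_tu\|_2^2 .
\]
For bounded $u$ this is the energy identity, and the general case follows
by truncation and lower semicontinuity. Suppose now that $\widetilde S_t$
leaves $\cK$ invariant. Then it leaves $\cK_0$ invariant, and $m=0$ for
both components of a pair in $\cK_0$. Therefore $\widetilde S_t=U_t^b$ on
$\cK_0$ for $t\ge0$.

In particular $\cK_0=U_{-1}^aS_1\cK_0$, so $\cK_0$ is compact. An isometry
of a compact metric space into itself is onto. Every field $b$ as in the
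preceding paragraph thus belongs to
\[
 \cV=\{b:\ U_t^b\cK_0=\cK_0\text{ for all }t\in\R\}.
\]
By the Lie--Trotter formula for smooth flows, $\cV$ is a vector space. It
is closed under locally uniform convergence of fields with uniformly
bounded derivatives, since this implies strong convergence of the groups.

We know that $a\in\cV$. Let $\psi\in\mathcal S_0\setminus\{0\}$, and take
$\Psi$ and $R$ from Lemma \ref{lem:radon} with $\varphi=1$. After
multiplying $\psi,\Psi,R$ by a constant, $R$ and $R+\Psi$ are probability
densities. The fluxes $f^R$ and $f^{R+\Psi}=f^R+f_\psi$ are
geometry-compatible, and by Lemma \ref{lem:approx}(2) their semigroups
leave $\cK$ invariant. Subtracting their $\xi$-derivatives, we find
\begin{equation}\label{eq:apsi}
 a_\psi\in\cV,\qquad\psi\in\mathcal S_0 .
\end{equation}

\smallskip\noindent
\emph{Step 2: an optimality condition.}
Let $(u,v)\in\cK_0$ and $\zeta=\theta\cdot e$. Put
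$w_1(t)=S_t(u+\zeta)$ and $w_2(t)=S_t(v+\zeta)$. By minimality,
$\sum_i\norm{w_i(t)-\zeta}_2^2$ is at least its initial value, whereas
$\sum_i\norm{w_i(t)}_2^2$ is at most its initial value. Therefore
$\sum_i\int_M(w_i(t)-w_i(0))\zeta\,dV\le0$. Divide by $t$, use the weak
form of the equation, and let $t\to0$. This gives
\[
 \int_M\bigl(f(x,u+\zeta)+f(x,v+\zeta)\bigr)\cdot\nabla\zeta\,dV\le0 .
\]
By \eqref{eq:gc}, $f(x,\zeta)\cdot\nabla\zeta$ is the divergence of
$\int_0^{\zeta(x)}f(x,s)\,ds$, so its integral vanishes. Moreover
$a(x,\xi+\zeta)\cdot\nabla\zeta=\dive_x[f(x,\xi+\zeta(x))]$. The inequality
can thus be written as
\[
 \Phi(\theta):=\int_{M\times\R}(\chi_u+\chi_v)\,
 \dive_x\bigl[f(x,\xi+\theta\cdot e(x))\bigr]\,d\xi\,dV\le0,
 \qquad\theta\in\R^L .
\]
The function $\Phi$ is continuous and grows at most linearly. For every
Schwartz function $\Psi$,
\[
 \int_{\R^L}\Phi\Psi\,d\theta
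 =\int_{M\times\R}(\chi_u+\chi_v)\dive_xf^\Psi\,d\xi\,dV .
\]
Take for $\Psi$ a function $R>0$ from Lemma \ref{lem:radon}(2). The
right-hand side vanishes, and therefore $\Phi\equiv0$. Next take $\Psi$
with $f^\Psi=\varphi f_{-\psi'}=\varphi a_\psi$. We conclude that
$b=a_\psi$ satisfies
\begin{equation}\label{eq:opt}
 \int_{M\times\R}(\chi_u+\chi_v)\,b\cdot\nabla\varphi\,d\xi\,dV=0,
 \qquad (u,v)\in\cK_0,\quad\varphi\in C^\infty(M).
\end{equation}

Let $\kappa$ be a real Schwartz function on $\R$ with
$\widehat\kappa\in C_c^\infty$ and $\widehat\kappa=1$ near $0$, and put
$\kappa_r=r^{-1}\kappa(\cdot/r)$. The fields $a_{\kappa_r}$ have uniformly
bounded derivatives, and $\partial_\xi a_{\kappa_r}=O(1/r)$. Along a
sequence $r\to\infty$ they converge locally uniformly to a field $X=X(x)$.
For $s\in\R$, the function $\psi=(\kappa_{1/r}-\kappa_r)(\cdot-s)$ belongs
to $\mathcal S_0$. Passing to the limit in \eqref{eq:apsi} and
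\eqref{eq:opt}, we see that
\[
 b_s(x,\xi)=a(x,\xi+s)-X(x)
\]
belongs to $\cV$ and satisfies \eqref{eq:opt}. Since $a\in\cV$, the fields
$X=a-b_0$ and $a(x,\xi+s)$ belong to $\cV$ as well.

\smallskip\noindent
\emph{Step 3: the sum $u+v$ is constant.}
Let $\Gamma$ be the group generated by the operators $U_t^{b_s}$. By
\eqref{eq:opt}, its action on $\cK_0$ does not change the sum of a pair.
Fix $(u,v)\in\cK_0$ and put $w=u+v$. The closed convex hull in
$L^1(M\times\R)$ of the orbit $\Gamma(\chi_u+\chi_v)$ is compact. Each of
its elements is bounded by $2$ and has $\xi$-integral $w$. It contains a
unique element $\Theta$ of least $L^2$ norm, which is therefore fixed by
$\Gamma$. Hence, for $\varphi\in C^\infty(M)$,
\[
 \int_M\Theta(x,\xi)\bigl(a(x,\xi+s)-X(x)\bigr)\cdot\nabla\varphi\,dV=0
\]
for almost every $\xi$ and, by continuity, for all $s$. Choosing
$s=\sigma-\xi$ and integrating in $\xi$, we obtain
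\begin{equation}\label{eq:killed}
 \bigl(a(\cdot,\sigma)-X\bigr)\cdot\nabla w=0
 \quad\text{in }\mathcal D'(M),\qquad\sigma\in\R .
\end{equation}

Since $X\in\cV$, the function $w(t)=w\circ\exp(-tX)$ is also the sum of a
pair in $\cK_0$, so it satisfies \eqref{eq:killed}. Regard $w(t,x)$ as a
distribution in $(t,x,\sigma)$. It is annihilated by $\partial_\sigma$ and
by $\partial_t+a(x,\sigma)\cdot\nabla$. It is then annihilated by all their
iterated commutators, which are the brackets $V_\alpha(x,\sigma)$. These
span $TM$, so $\nabla w=0$. Thus $u+v=2c$.

\smallskip\noindent
\emph{Step 4: each component is constant.}
By Step 3, every pair in $\cK_0$ satisfies
$\rho_u(x,\xi)=1-\rho_v(x,2c-\xi)$ almost everywhere. Let the pair evolve
under the field $a(x,\xi+s)\in\cV$. Then $\rho_u$ solves the transport
equations with both velocities $a(x,\xi+s)$ and $a(x,2c-\xi+s)$.
Subtracting them, and using continuity in time, we get
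\[
 \bigl(a(x,\xi+s)-a(x,2c-\xi+s)\bigr)\cdot\nabla\rho_u=0,\qquad s\in\R .
\]
Fix $\varphi\in C^\infty(M)$ and set
\[
 H_\xi(\sigma)=\int_{\{u>\xi\}}a(x,\sigma)\cdot\nabla\varphi\,dV .
\]
This function is Lipschitz in $\sigma$, uniformly in $\xi$. We have just
shown that it has period $2(\xi-c)$ for almost every $\xi$. Since $a$ is
bounded, $H_{\xi+\delta}\to H_\xi$ uniformly on $\R$ as
$\delta\downarrow0$. The periodicity therefore holds for every $\xi$.
Using it at $\xi$ and at $\xi+\delta$, we find for every integer $j$ that
\[
 |H_\xi(\sigma+2j\delta)-H_\xi(\sigma)|
 =|H_\xi(\sigma+2j(\xi+\delta-c))-H_\xi(\sigma)|
 \le2\norm{H_{\xi+\delta}-H_\xi}_\infty .
\]
Letting $\delta\downarrow0$ shows that $H_\xi$ is constant.

The field $X$ is a limit of averages of the fields $a(\cdot,\sigma)$, so
this constant equals $\int_{\{u>\xi\}}X\cdot\nabla\varphi\,dV$. Integrating
in $\xi$, we see that the first component of every pair in $\cK_0$
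satisfies \eqref{eq:killed}. The last paragraph of Step 3 now applies to
$u$ and gives $u=c$. Hence $v=c$, and $(c,c)\in\cK$. \qed

\subsection{Uniqueness part of Theorem \ref{thm:erg}}
We call a solution \emph{tight in the mean} if the measures
$T^{-1}\int_0^T\operatorname{Law}(u(t))\,dt$, $T\ge1$, are tight in
$L^1(M)$.

\begin{lemma}\label{lem:sync}
Suppose the noise is separating. Let $u,v$ be solutions in $L^1_c$ with
$\mathcal F_0$-measurable data, both tight in the mean. Then
$D(t)=\norm{u(t)-v(t)}_1$ tends to zero almost surely.
\end{lemma}

\begin{proof}
Fix $\varepsilon>0$ and a compact set $\cC\subset L^1_c$. Choose a finite
$\varepsilon/4$-net for $\cC$ consisting of smooth functions of mean $c$.
For each pair of points of the net, Proposition \ref{prop:control} provides
$z$ and $t$ that bring them within distance $\varepsilon/4$. The integral
$\int_0^t|Z-z|\,ds$ is smaller than any given positive number with positive
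probability. By Lemma \ref{lem:approx}(1), the two corresponding solutions
come within distance $\varepsilon/2$ with positive probability.

Distances do not increase and the net is finite. So there are $t_0,p>0$
such that two solutions starting in $\cC$ are at distance less than
$\varepsilon$ at time $t_0$ with probability at least $p$. By the Markov
property of the pair,
\[
 \P\bigl(D(t)\ge\varepsilon\bigr)-\P\bigl(D(t+t_0)\ge\varepsilon\bigr)
 \ge p\,\P\bigl(D(t)\ge\varepsilon,\ u(t)\in\cC,\ v(t)\in\cC\bigr).
\]
The left-hand side tends to zero because $D$ is nonincreasing. Averaging in
$t$ gives
\[
 \P\Bigl(\lim_{t\to\infty}D(t)\ge\varepsilon\Bigr)\le
 \limsup_{T\to\infty}\frac1T\int_0^T
 \bigl(\P(u(t)\notin\cC)+\P(v(t)\notin\cC)\bigr)\,dt .
\]
The right-hand side can be made arbitrarily small by the choice of $\cC$.
\end{proof}

Stationary solutions are tight in the mean. Given two invariant measures on
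$L^1_c$, apply the lemma to solutions having them as initial laws. The two
measures must coincide, which proves Theorem \ref{thm:erg}(1).

\section{Existence result}\label{sec:exist}

We now assume \eqref{eq:U} as well. In view of Theorem \ref{thm:reg}, what
is missing for tightness is a bound on the size of $u$. A bar will denote
the average over $x\in M$.

\subsection{A Poincar\'e inequality}
The next lemma is a stochastic counterpart, for measure data, of the
kinetic Poincar\'e inequality of \cite{AAMN}.

\begin{lemma}\label{lem:poincare}
Let $\varepsilon>0$ and $T\ge1$, and let $v$ be admissible with $\bar v=0$.
Then $v=A+B$ on $[1,T]$, where
\[
 \EE\int_1^T\norm{A}_1dt\le\varepsilon\,\EE\int_0^T\norm{v}_1dt
 +C_\varepsilon\cA,\qquad
 \EE\int_1^T\norm{B}_2^2\,dt\le C_\varepsilon\cB .
\]
The constant $C_\varepsilon$ depends neither on $T$ nor on $v$ and its
support.
\end{lemma}

\begin{proof}
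It suffices to decompose $\kappa v$, where $\kappa(x)$ belongs to a finite
partition of unity subordinate to our charts. Let $P_t$ be the semigroup
attached to $F=\supp\kappa\times\R$. The process $\kappa v$ is admissible.
Its data are those of $v$ multiplied by $\kappa$, except that $vV_0\kappa$
is added to $\kappa\gamma_0$.

Take $\tau_0<1$ and a probability density $\vartheta\in C_c^\infty(0,\tau_0)$.
Averaging Lemma \ref{lem:dec} over $\tau$, we see that $\kappa v(t)$
differs from
\[
 v^\sharp(t)=\int\vartheta(\tau)P_\tau^*\bigl(\kappa v(t-\tau)\bigr)\,d\tau
\]
by terms of the required form, provided $C\tau_0^{1/2}\le\varepsilon$. Fix
such a $\tau_0$. For $\varphi\in C_c^\infty(\R^{n+1})$ we have, since
$\bar v=0$,
\[
 \ip{v^\sharp(t)}{\varphi}
 =\int\ip{v(t-\tau)}{\psi(\tau)-\bar\psi(\tau)}d\tau,
 \qquad\psi(\tau)=\vartheta(\tau)\,\kappa\,P_\tau\varphi .
\]

Call a function of $(\tau,x,\xi)$ \emph{controlled} if it depends linearly
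on $\varphi$, vanishes for $\tau\notin\supp\vartheta$, and if it and each
of its derivatives are bounded in $L^p(M\times\R)$ by a constant times
$\norm{\varphi}_p$, uniformly in $\tau$, for $p=2$ and $p=\infty$. By
\eqref{eq:K2}, $\psi$ is controlled. By elliptic regularity on $M$, so is
the vector field $E=\nabla\Delta^{-1}(\psi-\bar\psi)$.

The operator $\Lambda=\sum_{|\alpha|\le N}V_\alpha\otimes V_\alpha$ is
uniformly invertible by \eqref{eq:U}. Hence
$E=\sum_{|\alpha|\le N}c_\alpha V_\alpha$ with controlled coefficients
$c_\alpha=V_\alpha\cdot\Lambda^{-1}E$. As the brackets are divergence-free,
\[
 \psi-\bar\psi=\dive E=\sum_{|\alpha|\le N}V_\alpha c_\alpha .
\]
Each $V_\alpha$ is also an iterated commutator of $Y=-\partial_\tau+V_0$
and $\partial_\xi$. Expand the commutators into products and sort the
products by their leftmost factor. This gives
\[
 \psi-\bar\psi=Y\psi_1+\partial_\xi\psi_2,
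 \qquad\text{with $\psi_1,\psi_2$ controlled.}
\]

Use $\psi_1(t-s)$ as a test function in \eqref{eq:adm} on $[t-1,t]$. The
boundary terms vanish. With $\psi_1,\psi_2$ evaluated at $\tau=t-s$, we
obtain
\[
 \ip{v^\sharp(t)}{\varphi}
 =\int\bigl(\partial_\xi\psi_1\,d\gamma_1-\psi_1\,d\gamma_0\bigr)
 -\int_{t-1}^t\ip{\lambda}{\psi_2}ds
 -\sum_k\int_{t-1}^t\ip{\sigma_k}{\psi_1}d\beta_k .
\]
The first two terms are bounded by $C\norm{\varphi}_\infty\,\ell([t-1,t])$.
By \eqref{eq:trace}, the last one is $\ip{B'(t)}{\varphi}$, where $B'(t)$
is an $L^2$-valued It\^o integral with
$\EE\norm{B'(t)}_2^2\le C\,\EE\int_{t-1}^t\sum_k\norm{\sigma_k}_*^2\,ds$.
Thus $\|v^\sharp(t)-B'(t)\|_1\le C\ell([t-1,t])$. Integration over $t$
completes the proof.
\end{proof}

\subsection{A priori $L^2$ estimate}

\begin{proposition}\label{prop:L2}
Let $u_0\in L^1_c$ be bounded and deterministic. Then, for $T\ge1$,
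\[
 \EE\int_0^T\norm{u(t)}_2^2\,dt\le C(1+c^2)T+C(u_0),
\]
where $C$ is independent of $u_0$ and neither constant depends on $T$.
\end{proposition}

\begin{proof}
Set $I_p=\EE\int_0^T(1+\norm{u}_p^p)\,dt<\infty$, $r=\rho-\bar\rho$, and
$\langle\xi\rangle=(1+\xi^2)^{1/2}$. Since $\rho\in\{0,1\}$, we have for
each $\xi$
\begin{equation}\label{eq:var}
 \int_M|r|\,dV=2\int_Mr^2\,dV
 =\iint_{M\times M}|\rho(x,\xi)-\rho(y,\xi)|\,dV(x)\,dV(y).
\end{equation}
In particular $\norm{r}_1=2\norm{r}_2^2\le2\norm{u}_1$. The integral of
$\langle\xi\rangle$ over an interval of length $l$ is at least $l^2/4$, so
\eqref{eq:var} also gives
\begin{equation}\label{eq:coercive}
 \norm{\langle\xi\rangle r}_1\ge
 \frac14\iint_{M\times M}|u(x)-u(y)|^2\,dV(x)\,dV(y)
 =\frac12\norm{u-c}_2^2 .
\end{equation}

Let $w\in C_c^\infty(\R)$ satisfy $0\le w\le\langle\xi\rangle$ and
$|w'|\le2$. Testing \eqref{eq:kinetic} with $w(\psi-\bar\psi)$ and using
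\eqref{eq:gc}, we see that $v=wr$ is admissible, with $\bar v=0$ and
\begin{gather*}
 \lambda=w'r-w(\nu-\bar\nu),\qquad
 \sigma_k=w\bigl(g_k\nu-\overline{g_k\nu}\bigr),\\
 \gamma_0=-w'(q-\bar q),\qquad\gamma_1=w(q-\bar q).
\end{gather*}
The function $G$ is now bounded. From \eqref{eq:entropy} with
$\eta''=\langle\xi\rangle$ we get
\[
 \cA\le CI_1+C(u_0),\qquad\cB\le CI_2,
\]
uniformly in $w$. Apply Lemma \ref{lem:poincare} with $\varepsilon=1/4$. By
\eqref{eq:var} and $|r|\le1$,
\[
 \norm{v}_1=2\ip{v}{r}\le2\norm{A}_1+2\norm{r}_2\norm{B}_2
 \qquad\text{on }[1,T].
\]
We also have $\EE\int_0^1\norm{v}_1dt\le C(u_0)$. Integrating, absorbing
the term $\frac12\EE\int_0^T\norm{v}_1dt$, and using $I_1\le2I_2$, we find
\[
 \EE\int_0^T\norm{wr}_1\,dt\le C(u_0)+C(I_1I_2)^{1/2}.
\]
Let $w\to\langle\xi\rangle$. By Fatou's lemma, \eqref{eq:coercive}, and
$I_1\le(2TI_2)^{1/2}$,
\[
 I_2\le(1+c^2)T+C(u_0)+CT^{1/4}I_2^{3/4}.
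\]
Young's inequality finishes the proof.
\end{proof}

\subsection{Existence and convergence parts of Theorem \ref{thm:erg}}
Let $u_0\in L^1_c$ be bounded. Define $\cN$ by \eqref{eq:N} with
$Q_i=M\times[-i,i]$ and $N_i=N$. By Theorem \ref{thm:reg} and Proposition
\ref{prop:L2}, the $c_i$ can be chosen so that
\[
 \sup_{T\ge1}\frac1T\,\EE\int_0^T
 \bigl(\norm{u(t)}_2^2+\cN(u(t))\bigr)\,dt<\infty .
\]
The sublevel sets of $\norm{v}_2^2+\cN(v)$ are relatively compact in
$L^1(M)$. Indeed, each family of truncations $T_iv$ is relatively compact,
as in the proof of Theorem \ref{thm:compact}, and
$\norm{v-T_iv}_1\le\norm{v}_2^2/i$. Thus $u$ is tight in the mean. The
Krylov--Bogoliubov theorem gives an invariant measure $\mu_c$, and its
moment bound follows from Proposition \ref{prop:L2} by lower
semicontinuity. This proves (2).

If the noise is separating, Lemma \ref{lem:sync} now gives synchronization
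for bounded data. By contraction and density it holds for all data in
$L^1_c$. Taking $v_0$ random with law $\mu_c$, independent of the noise, we
see that the law of $u(t)$ converges to $\mu_c$. This proves (3). \qed

\section{Examples on the sphere}\label{sec:sphere}

Let $M=\mathbb S^2\subset\R^3$ and
\begin{equation}\label{eq:sphere}
 a(x,\xi)=Y_3+p(\xi)Y_1=b(\xi)\times x,\qquad b(\xi)=(p(\xi),0,1).
\end{equation}
For fixed $x$ the velocity stays on an affine line, so non-degeneracy at
frozen $x$ fails everywhere. Up to signs, the brackets include
\[
 p^{(j)}Y_1,\qquad p^{(j)}Y_2,\qquad (p^{(j)})^2Y_3\qquad(j\ge1),
\]
of weights $j+2$, $j+4$, and $2j+6$. Hence $\cH=M\times\R$ whenever $p$ is
analytic and nonconstant.

For $p(\xi)=\xi$ we have $\cH_8=M\times\R$, as announced in the
introduction. For $p(\xi)=\sin\xi$, conditions \eqref{eq:B} and
\eqref{eq:U} hold. By Remark \ref{rem:sep}, all conclusions of Theorem
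\ref{thm:erg} then hold for six generic Brownian forces. The next result
shows that uniqueness is here entirely due to the noise.

\begin{proposition}[steady states]
For every smooth $p$ and every $c\in\R$, the unforced equation with
velocity \eqref{eq:sphere} has infinitely many steady entropy solutions in
$L^1_c$.
\end{proposition}

\begin{proof}
Put $y(\xi)=b(\xi)/|b(\xi)|$. Let $l\in(0,1)$ be so small that
$\pi/l>|y'|$ on $[c-1,c+1]$, and let $\xi_0\in[c-l,c]$. For each $x$, the
function
\[
 \xi\mapsto\frac\pi l(\xi_0+l-\xi)-d\bigl(x,y(\xi)\bigr)
\]
is strictly decreasing on $[\xi_0,\xi_0+l]$ and has exactly one zero there.
Call it $u(x)$. For $\xi$ in this interval, $\{u>\xi\}$ is a spherical cap
centered at $y(\xi)$. It is invariant under the rotation generated by
$a(\cdot,\xi)$. Hence $V_0\rho_u=0$, and $u$ is a steady entropy solution.

The mean of $u$ is continuous in $\xi_0$ and lies in $[\xi_0,\xi_0+l]$, so
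it equals $c$ for some $\xi_0$. The oscillation of $u$ is $l$. Different
values of $l$ therefore give different solutions.
\end{proof}

Existence of an invariant measure does not follow from the bracket
condition without some uniformity in $\xi$.

\begin{proposition}[a transport barrier]
Let $p(\xi)=\varepsilon\xi/(1+\xi^2)$ with $\varepsilon=1/100$, so that
\eqref{eq:B} holds. Let $K=1$, and let $g_1$ be smooth, of mean zero, and
supported in $\{|x_3|\ge1/2\}$, with $\int_{\{x_3>0\}}g_1\,dV=1$. Then
\eqref{eq:target} has no invariant probability measure on
$L^1(\mathbb S^2)$.
\end{proposition}

\begin{proof}
Let $H\ge0$ be smooth, nonincreasing, and positive exactly on
$(-\infty,1/8)$. Let $\vartheta$ be smooth, odd, nondecreasing, flat at
$0$, positive on $(0,\infty)$, and equal to $1$ on $[1,\infty)$. Put
\[
 \psi(x,\xi)=\vartheta(\xi)\,
 H\bigl((x\cdot b(\xi))^2-3\varepsilon\arctan|\xi|\bigr).
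\]
Then $V_0\psi=0$. Since
$|\partial_\xi(x\cdot b)^2|\le3\varepsilon/(1+\xi^2)$, we also have
$\partial_\xi\psi\ge0$. Moreover $\psi=0$ for $|x_3|\ge1/2$, while
$\xi\psi>0$ for $|x_3|\le1/4$ and $\xi\ne0$.

Let $u$ be the solution with $u_0=0$, and test the kinetic equation for
$\chi_u$ with $\psi$. A cutoff in $\xi$ can be removed because $\psi$ and
$\partial_\xi\psi$ are bounded. The noise terms vanish, so the nonnegative
quantity $\ip{\chi_{u(t)}}{\psi}$ is nonincreasing, and hence zero. Thus
$u=0$ on $\{|x_3|\le1/4\}$ for all times.

No mass crosses the equator, and so
$\int_{\{x_3>0\}}u(t)\,dV=\beta_1(t)$. By contraction, every solution $v$
satisfies $\norm{v(t)}_1\ge|\beta_1(t)|-\norm{v_0}_1$. This excludes a
stationary solution.
\end{proof}

\section{Appendix}

\begin{proof}[Proof of Lemma \ref{lem:approx}]
We use the classical $BV$ estimate on manifolds (cf.~\cite{BL,LM}), keeping
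track of the dependence on $z$. For smooth $v_0$ and $0<\varepsilon\le1$,
let $v^\varepsilon$ solve
\begin{equation}\label{eq:visc}
 \partial_tv+\dive f(x,v+z)=\varepsilon\Delta(v+z),\qquad v(0)=v_0 .
\end{equation}
On each step of $z$, the function $v^\varepsilon+z$ solves the viscous
equation without forcing. By \cite{BL}, $v^\varepsilon(t)\to\Sigma_t^zv_0$
in $L^1$ as $\varepsilon\to0$.

Write \eqref{eq:visc} as
$\partial_tv+b(t,x,v)\cdot\nabla v+k(t,x,v)=\varepsilon\Delta v$, where
$b=a(x,\xi+z)$ and $k=b\cdot\nabla z-\varepsilon\Delta z$. By \eqref{eq:B},
we have $|k|\le C|z|$, and the first derivatives of $b$ and $k$ in
$(x,\xi)$ are bounded by $C(1+|z|^2)$. Differentiating the equation and
using the Bochner formula and Kato's inequality, we obtain
\[
 \partial_t|\nabla v|+\dive\bigl(b(t,x,v)|\nabla v|\bigr)
 \le\varepsilon\Delta|\nabla v|+C(1+|z|^2)(1+|\nabla v|).
\]
The maximum principle and Gronwall's inequality give
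\begin{equation}\label{eq:BV}
 \sup_{t\le T}\bigl(\norm{v^\varepsilon(t)}_\infty
 +\norm{\nabla v^\varepsilon(t)}_1\bigr)
 \le C\Bigl(v_0,T,\int_0^T|z|^2\,dt\Bigr).
\end{equation}

(1) Take $v_0=u_0$, and let $u^\varepsilon$ be the viscous approximation of
\eqref{eq:target}. By \cite[Section 7]{GK}, $u^\varepsilon\to u$ in
$L^1((0,T)\times M)$, almost surely along a sequence $\varepsilon\to0$.
Path by path, $u^\varepsilon-Z$ solves \eqref{eq:visc} with $Z$ in place of
$z$. The function $v^\varepsilon$ solves that same equation with the source
\[
 \bigl(a(x,v^\varepsilon+Z)-a(x,v^\varepsilon+z)\bigr)\cdot
 \nabla(v^\varepsilon+z)+a(x,v^\varepsilon+Z)\cdot\nabla(Z-z)
 -\varepsilon\Delta(Z-z).
\]
By \eqref{eq:BV}, the $L^1$ norm of this source is at most $C|Z-z|$. The
$L^1$ contraction for the parabolic equation gives the claim for
$u^\varepsilon$ and $v^\varepsilon$. Now let $\varepsilon\to0$ and use
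continuity in time.

(2) By contraction we may take the datum $v=v_0$ smooth. Choose finitely
supported probability measures $\pi_j$ that converge weakly to $\pi$ and
have bounded second moments. Let $z_j$ be a step function of period $1/j$
whose values are distributed according to $\pi_j$. For every continuous
function $\Theta(t,\zeta)$ of at most linear growth in $\zeta$,
\begin{equation}\label{eq:young}
 \int_0^T\Theta(t,z_j(t))\,dt\longrightarrow
 \int_0^T\!\!\int_{\cG}\Theta(t,\zeta)\,\pi(d\zeta)\,dt .
\end{equation}
By \eqref{eq:BV}, the functions $v_j(t)=\Sigma_t^{z_j}v_0$ are bounded in
$L^\infty\cap BV$. The equation then gives
$\norm{v_j(t)-v_j(s)}_1\le C|t-s|^{1/2}$. So $(v_j)$ is relatively compact
in $C([0,T];L^1(M))$. Let $v_\infty$ be a limit point.

For smooth convex $\eta$, the vanishing viscosity limit in \eqref{eq:visc}
yields
\[
 \partial_t\eta(v_j)+\dive Q^{z_j}(x,v_j)+R^{z_j}(x,v_j)\le0,
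\]
where
\begin{gather*}
 Q^\zeta(x,\xi)=\int_0^\xi\eta'(s)\,a(x,s+\zeta(x))\,ds,\\
 R^\zeta(x,\xi)=\eta'(\xi)\dive_x\bigl[f(x,\xi+\zeta(x))\bigr]
 -\dive_xQ^\zeta(x,\xi).
\end{gather*}
For bounded $\xi$, these functions and their $\xi$-derivatives are
$O(1+|\zeta|)$. We may therefore replace $v_j$ by $v_\infty$ in the weak
form of the inequality, with an error tending to zero, and then apply
\eqref{eq:young}.

The $\pi$-average of $Q^\zeta$ is the entropy flux associated with $f^\pi$.
The $\pi$-average of $R^\zeta$ vanishes, because $f^\pi$ is
geometry-compatible. Hence $v_\infty$ is an entropy solution for the flux
$f^\pi$. By uniqueness \cite{BL}, $v_\infty(t)=S^\pi_tv_0$, and the whole
sequence converges.
\end{proof}

\end{document}
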